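\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\title{Splitting consecutive symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a module for a group in characteristic $p$, with a trivial quotient or a trivial submodule. Turek and Wang proved that, for $p\nmid r(r+1)$, if the resulting map between $\Sym^{r-1}V$ and $\Sym^rV$ splits, then the map one degree higher splits too. We give a short, basis-free proof: one application of the product rule reduces the theorem to the invertibility of $r\id+e$ for an idempotent $e$. We also recover their formulae for the symmetric powers of $S^{(n-1,1)}$ and $D^{(n-1,1)}$ without the computation in their appendix, and their theorem on vertices without the theory of Young modules.
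\end{abstract}
\maketitle

\section{Introduction}\label{se:intro}

Let $G$ be a finite group, $K$ a field of characteristic $p>0$ and $V$ a $KG$-module. We regard $K$ as the trivial $KG$-module. A homomorphism $\varepsilon:V\to K$ extends uniquely to a derivation $\partial$ of the symmetric algebra $\Sym V$. A homomorphism $\iota:K\to V$ determines the operator $\eta$ of multiplication by $\iota(1)$. Both operators commute with $G$, and we denote their homogeneous components by
\[
\partial_r:\Sym^rV\to\Sym^{r-1}V
\qquad\text{and}\qquad
\eta_{r-1}:\Sym^{r-1}V\to\Sym^rV.
\]
We say that $\partial_r$ \textit{splits} if it has a $KG$-linear right inverse, and that $\eta_{r-1}$ \textit{splits} if it has a $KG$-linear left inverse. The purpose of this paper is to give a simpler proof of the main theorem of Turek and Wang \cite[Theorem~1.1]{TW}.

\begin{theorem}\label{th:split}
Let $r\geq1$ be an integer such that $p\nmid r(r+1)$.
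\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For every surjective homomorphism $\varepsilon:V\to K$, if $\partial_r$ splits, then $\partial_{r+1}$ splits.
\item For every injective homomorphism $\iota:K\to V$, if $\eta_{r-1}$ splits, then $\eta_r$ splits.
\end{enumerate}
\end{theorem}

To split a map, it is enough to compose it with another one so as to get an automorphism. We raise the given splitting by a single degree and find that the composite is $r\id+e$, where $e$ is the projection defined by the given splitting. This composite acts as $r$ on the kernel of $e$ and as $r+1$ on the image of $e$, which proves the theorem and accounts for its hypothesis.

When $V$ has a basis $x_1,\dots,x_n$ permuted by $G$, we always take $\varepsilon(x_i)=1$ and $\iota(1)=x_1+\dots+x_n$. Induction then gives the next statement, of which the half concerning $\partial_r$ is \cite[Corollary~1.2]{TW}.

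\begin{corollary}\label{co:permutation}
If $V$ is a permutation module and $2\leq r\leq p-1$, then both $\partial_r$ and $\eta_{r-1}$ split.
\end{corollary}

The half concerning $\eta_{r-1}$ shortens the applications to the symmetric group $\sym n$. It allows us to obtain the splittings for the Specht module $S^{(n-1,1)}$ by restricting those for the natural permutation module (see Proposition~\ref{pr:SD}). This yields the formulae of \cite{TW} for the symmetric powers of $S^{(n-1,1)}$ and of its simple quotient $D^{(n-1,1)}$. By looking at the stabiliser of a pair of monomials, we then recover \cite[Theorem~1.3]{TW}.

\begin{theorem}\label{th:vertex}
Let $n\geq3$ be a multiple of $p$. Let $Y$ be an indecomposable summand of $\Sym^rS^{(n-1,1)}$, where $2\leq r\leq p-1$, or of $\Sym^rD^{(n-1,1)}$, where $3\leq r\leq p-1$. Then a Sylow $p$-subgroup of $\sym{n-p}$ or of $\sym{n-2p}$ is a vertex of $Y$.
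\end{theorem}

\subsection*{Background}

Decompositions of symmetric powers in positive characteristic have been studied for cyclic groups by Almkvist and Fossum \cite{AF}, for elementary abelian groups by Elmer \cite{Elmer}, and for Young permutation modules by Jiang \cite{Jiang}. A wider survey can be found in \cite{TW}.

The only earlier proof of Theorem~\ref{th:split} known to us is the one in \cite[Section~2]{TW}. There, the comultiplication of $\Sym V$ is used to extend a splitting $\phi$ to an operator $\Psi(\phi)$ on the whole algebra. This operator is written in coordinates using divided-power derivatives, and its commutator with $\partial$ or $\eta$ is evaluated in every degree by means of a Vandermonde identity. Finally, an expression quadratic in $\Psi(\phi)$ is written down and shown to be a splitting by expanding commutators. The map $\phi^+$ used below is one homogeneous component of $\Psi(\phi)$, so the idea of lifting $\phi$ is due to Turek and Wang. Our contribution is the reduction to an idempotent, which removes the need for the differential operators, the commutator lemma and the quadratic expression.

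Deducing invertibility from a relation between raising and lowering operators is a familiar device. It appears, for instance, in Dold's work on symmetric products \cite{Dold} and in Stanley's theory of differential posets \cite{Stanley}. We use no result of those papers.

In \cite{TW}, Theorem~\ref{th:vertex} is derived from the description of the vertices of Young modules by Grabmeier and Klyachko. We use instead the connection between vertices and stabilisers of pairs of points, which goes back to Scott \cite{Scott}. The statement we need is proved in Lemma~\ref{le:pairs}.

\subsection*{Outline}

Section~\ref{se:split} contains the proofs of Theorem~\ref{th:split} and Corollary~\ref{co:permutation}, and relies on no outside results. Section~\ref{se:applications} treats $S^{(n-1,1)}$ and $D^{(n-1,1)}$ and ends with the proof of Theorem~\ref{th:vertex}.

\section{Splittings of symmetric powers}\label{se:split}

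Given a product $m=v_1\cdots v_d$ of vectors of $V$, write $m_i$ for the product with the $i$th factor left out. Thus $\partial(m)=\sum_i\varepsilon(v_i)m_i$. For a $KG$-homomorphism $\phi:\Sym^{d-1}V\to\Sym^bV$, define
\[
\phi^+:\Sym^dV\to\Sym^{b+1}V,\qquad
\phi^+(v_1\cdots v_d)=\sum_{i=1}^d v_i\,\phi(m_i).
\]
The sum is multilinear, symmetric and $G$-equivariant in $v_1,\dots,v_d$, so $\phi^+$ is a well-defined $KG$-homomorphism.

\begin{proof}[Proof of Theorem~\ref{th:split}]
If $e$ is an idempotent $KG$-endomorphism of $\Sym^rV$, then $r\id+e$ is an automorphism, because it acts on $\ker e$ and $\operatorname{im}e$ by the non-zero scalars $r$ and $r+1$. Let $m=v_1\cdots v_r$; such products span $\Sym^rV$.

(i) Let $\phi$ split $\partial_r$, so that $\partial_r\phi=\id$ and $e=\phi\partial_r$ is idempotent. By the product rule,
\[
\partial\phi^+(m)=\sum_{i=1}^r v_i\,\partial\phi(m_i)+\sum_{i=1}^r\varepsilon(v_i)\phi(m_i)=rm+e(m).
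\]
Hence $\phi^+(r\id+e)^{-1}$ is a right inverse of $\partial_{r+1}$.

(ii) Let $\phi$ split $\eta_{r-1}$, so that $\phi\eta_{r-1}=\id$ and $e=\eta_{r-1}\phi$ is idempotent. Put $z=\iota(1)$. The definition of $\phi^+$, applied to the product $v_1\cdots v_rz$, gives
\[
\phi^+\eta(m)=\sum_{i=1}^r v_i\,\phi(zm_i)+z\,\phi(m)=rm+e(m).
\]
Hence $(r\id+e)^{-1}\phi^+$ is a left inverse of $\eta_r$.
\end{proof}

\begin{remark}
The proof applies unchanged to any group and any module over a commutative ring in which $r(r+1)$ is a unit. Substituting $(r\id+e)^{-1}=\frac1r\bigl(\id-\frac{e}{r+1}\bigr)$ recovers the explicit splittings of \cite{TW}.
\end{remark}

For permutation modules it remains to start the induction.

\begin{proof}[Proof of Corollary~\ref{co:permutation}]
We may assume that $p$ is odd. The linear maps
\[
x_i\mapsto\tfrac12x_i^2
\qquad\text{and}\qquad
x_ix_j\mapsto\begin{cases}x_i&\text{if }i=j,\\0&\text{if }i\neq j\end{cases}
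\]
commute with all permutations of the basis. The first, which is the map used in \cite[Lemma~2.6]{TW}, is a right inverse of $\partial_2$. The second sends $(x_1+\dots+x_n)x_j$ to $x_j$, so it is a left inverse of $\eta_1$. Now apply Theorem~\ref{th:split} with $r=2,\dots,p-2$ in turn.
\end{proof}

\section{Applications to the symmetric group}\label{se:applications}

\subsection{Background on the modules}

Let $M$ be a $KG$-module with a permutation basis $x_1,\dots,x_n$. Put $S=\ker\varepsilon$ and $z=x_1+\dots+x_n$. If $p\mid n$, then $z\in S$, and we put $D=S/Kz$.

For $G=\sym n$ in its natural action, $M$ and $S$ are the modules $M^{(n-1,1)}$ and $S^{(n-1,1)}$. If also $n\geq3$ and $p\mid n$, then $D$ is $D^{(n-1,1)}$; see \cite{James}.

\subsection{Symmetric powers of $S$ and $D$}

The following decompositions hold for every $G$ and every permutation module $M$. For the natural module of $\sym n$, they are \cite[Lemma~3.1 and Corollary~3.4]{TW}. The second is obtained there from an explicit map $\Sym^3S\to\Sym^2S$, whose verification takes up the appendix of that paper.

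\begin{proposition}\label{pr:SD}
There are isomorphisms of $KG$-modules
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\Sym^rM\cong\Sym^rS\oplus\Sym^{r-1}M$ for $2\leq r\leq p-1$;
\item $\Sym^rS\cong\Sym^rD\oplus\Sym^{r-1}S$ for $3\leq r\leq p-1$, provided that $p\mid n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) As a vector space, $M=S\oplus Kx_1$. So $\Sym M$ is the polynomial ring $(\Sym S)[x_1]$, and $\partial$ is differentiation with respect to $x_1$ in this ring. Since $r<p$, the kernel of $\partial_r$ is $\Sym^rS$. By Corollary~\ref{co:permutation}, $\partial_r$ splits.

(ii) Consider the commutative square
\[
\begin{array}{ccc}
\Sym^{r-1}S&\xrightarrow{\ z\ }&\Sym^rS\\[3pt]
\big\downarrow&&\big\downarrow\\[3pt]
\Sym^{r-1}M&\xrightarrow{\ z\ }&\Sym^rM,
\end{array}
\]
in which the vertical maps are inclusions. The left map has a $KG$-linear left inverse by the proof of (i), since $r-1\geq2$. The bottom map has one by Corollary~\ref{co:permutation}. Thus their composite has one, and therefore so does the top map, through which the composite factors. The cokernel of the top map is $\Sym^rD$, because $\Sym D=(\Sym S)/(z)$.
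\end{proof}

In the representation ring of $KG$, under the hypotheses of (i) and (ii) respectively, we obtain
\begin{align*}
[\Sym^rS]&=[\Sym^rM]-[\Sym^{r-1}M],\\
[\Sym^rD]&=[\Sym^rM]-2[\Sym^{r-1}M]+[\Sym^{r-2}M].
\end{align*}
For $M=M^{(n-1,1)}$, these are the formulae of \cite[Proposition~3.6]{TW}.

\subsection{Vertices}

Let $H\leq G$ and let $Y$ be a finite-dimensional $KG$-module. The \textit{relative trace} of $f\in\End_{KH}(Y)$ is $\Tr_H^G(f)=\sum_{gH\in G/H}gfg^{-1}$. These traces form an ideal of $\End_{KG}(Y)$. Higman's criterion states that $Y$ is a summand of a module induced from $H$ if and only if this ideal contains $\id_Y$. When $Y$ is indecomposable, the ring $\End_{KG}(Y)$ is local. The minimal subgroups $H$ satisfying the criterion are then the \textit{vertices} of $Y$, and they are $p$-groups. For these standard facts, see \cite[Chapters~1 and~3]{Benson}.

The next lemma belongs to Scott's theory of permutation modules \cite{Scott}. We write $G_{ab}$ for the subgroup fixing both of two points $a$ and $b$ of a $G$-set.

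\begin{lemma}\label{le:pairs}
Let $\Omega$ be a finite $G$-set and $Y$ an indecomposable summand of $K\Omega$. There are $a,b\in\Omega$, possibly equal, such that a Sylow $p$-subgroup of $G_{ab}$ is a vertex of $Y$.
\end{lemma}

\begin{proof}
Choose $KG$-homomorphisms $j:Y\to K\Omega$ and $\pi:K\Omega\to Y$ with $\pi j=\id_Y$. The matrix entries $c_{ab}$ of $j\pi$ are constant on the $G$-orbits of $\Omega\times\Omega$. Hence $j\pi=\sum c_{ab}\Tr_{G_{ab}}^G(E_{ab})$, where the $E_{ab}$ are matrix units and $(a,b)$ runs over orbit representatives. It follows that
\[
\id_Y=\pi(j\pi)j=\sum c_{ab}\Tr_{G_{ab}}^G(\pi E_{ab}j).
\]
As $\End_{KG}(Y)$ is local, one of the terms is a unit. For the corresponding pair $(a,b)$ we have $c_{ab}\neq0$, and $G_{ab}$ contains a vertex $Q$ of $Y$ by Higman's criterion.

Write $\id_Y=\Tr_Q^G(h)$ and put $f=jh\pi$. Then $j\pi=\Tr_Q^G(f)$, and comparing $(a,b)$-entries gives
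\[
0\neq c_{ab}=\sum_{gQ\in G/Q}f_{g^{-1}a,\,g^{-1}b}.
\]
Let $P$ be a Sylow $p$-subgroup of $G_{ab}$. The terms of this sum are constant on the $P$-orbits of $G/Q$, so each orbit of size greater than one contributes zero. Therefore $P$ fixes some coset $gQ$, that is, $P\leq gQg^{-1}$. So the $p$-subgroup $Q$ of $G_{ab}$ has order at least $|P|$, and is a Sylow $p$-subgroup.
\end{proof}

We apply the lemma to monomials.

\begin{proof}[Proof of Theorem~\ref{th:vertex}]
By Proposition~\ref{pr:SD}, $Y$ is a summand of $\Sym^rM^{(n-1,1)}$, which is the permutation module on the monomials of degree $r$ in $x_1,\dots,x_n$. By Lemma~\ref{le:pairs}, some vertex of $Y$ is a Sylow $p$-subgroup of the common stabiliser $H$ of two such monomials, say $\prod_i x_i^{\alpha_i}$ and $\prod_i x_i^{\beta_i}$. Let $k$ be the number of variables occurring in at least one of them, so that $1\leq k\leq2r<2p$.

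The group $H$ is the product of the symmetric groups on the fibres of the function $i\mapsto(\alpha_i,\beta_i)$. The fibre over $(0,0)$ has $n-k$ elements, and every other fibre has at most $r<p$ elements. Hence, up to conjugacy, the vertex is a Sylow $p$-subgroup of $\sym{n-k}$. Since $p\mid n$, the largest multiple $l$ of $p$ with $l\leq n-k$ is $n-p$ or $n-2p$. The index of $\sym l$ in $\sym{n-k}$ is prime to $p$, so a Sylow $p$-subgroup of $\sym l$ is a vertex of $Y$.
\end{proof}

\begin{thebibliography}{Jam78}

\bibitem[AF78]{AF}
G.~Almkvist and R.~Fossum.
Decomposition of exterior and symmetric powers of indecomposable $\mathbb Z/p\mathbb Z$-modules in characteristic $p$ and relations to invariants.
In \emph{S\'eminaire d'Alg\`ebre Paul Dubreil}, Lecture Notes in Math. 641, pages 1--111. Springer, 1978.

\bibitem[Ben98]{Benson}
D.~J. Benson.
\emph{Representations and Cohomology I}.
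Cambridge University Press, second edition, 1998.

\bibitem[Dol62]{Dold}
A.~Dold.
Decomposition theorems for $S(n)$-complexes.
\emph{Ann. of Math. (2)}, 75:8--16, 1962.

\bibitem[Elm15]{Elmer}
J.~Elmer.
Symmetric powers and modular invariants of elementary abelian $p$-groups.
arXiv:1503.07797, 2015.

\bibitem[Jam78]{James}
G.~D. James.
\emph{The Representation Theory of the Symmetric Groups}.
Lecture Notes in Math. 682. Springer, 1978.

\bibitem[Jia19]{Jiang}
Y.~Jiang.
On the symmetric and exterior powers of Young permutation modules.
arXiv:1911.03220, 2019.

\bibitem[Sco73]{Scott}
L.~L. Scott.
Modular permutation representations.
\emph{Trans. Amer. Math. Soc.}, 175:101--121, 1973.

\bibitem[Sta88]{Stanley}
R.~P. Stanley.
Differential posets.
\emph{J. Amer. Math. Soc.}, 1:919--961, 1988.

\bibitem[TW25]{TW}
P.~Turek and J.~Wang.
Symmetric powers of $S^{(n-1,1)}$ and $D^{(n-1,1)}$.
arXiv:2507.15505, 2025.

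\end{thebibliography}

\end{document}
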